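\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem*{assumption}{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}

\title{Truncated polynomials and diagonal coinvariants of $G(m,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vale's theorem on a quotient of the diagonal
coinvariant ring of $G(m,p,n)$. The quotient comes from raising and lowering
operators on a truncated polynomial ring, and no result about Cherednik
algebras is needed. We also correct the character formula in the theorem,
which cannot hold as originally stated when $p>1$ and $n>1$.
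\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{gordon}
Let $W\subset GL(\h)$ be a finite complex reflection group, with $\dim\h=n$.
Dividing by the invariants without constant term gives its rings of
coinvariants and of diagonal coinvariants,
$$A_W=\frac{\C[\h]}{\langle\C[\h]^W_+\rangle},\qquad
D_W=\frac{\C[\h\oplus\h^*]}{\langle\C[\h\oplus\h^*]^W_+\rangle}.$$
We grade them by placing $\h^*$ in degree $1$ and $\h$ in degree $-1$. The
first ring affords the regular representation of $W$, while even the dimension
of the second is unknown in general. For real groups, Gordon confirmed a
prediction of Haiman \cite{Ha} by finding a large quotient of $D_W$.

\begin{thrm}[\cite{Go}]
If $W$ is an irreducible finite Coxeter group with Coxeter number $h$, then
$D_W$ has a graded $W$--stable quotient ring with Hilbert series
$t^{-hn/2}(1+t+\cdots+t^h)^n$. The ring $A_W$ embeds in this quotient, and the
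sign twist of the quotient has character $w\mapsto(h+1)^{\dim\ker(1-w)}$.
\end{thrm}

\subsection{}\label{main}
Vale \cite[Theorem 1.2]{Va} found an analogue for the monomial groups
$G(m,p,n)$, and our purpose is to prove it by elementary means. An element $w$
of such a group acts on the coordinate functions $x_i\in\h^*$ by
$wx_i=\zeta_ix_{\sigma(i)}$, where $\sigma\in S_n$ and $\zeta_i^m=1$. For each
cycle $C$ of $\sigma$, fixed points included, put
$\zeta_C=\prod_{i\in C}\zeta_i$.

\begin{thrm}
Suppose that $W=G(m,p,n)$ with $m\ne p$, and put $d=m/p$ and $h=m(n-1)+d$.
Then $D_W$ has a graded $W$--stable quotient ring $S_W$ such that:
\begin{enumerate}
\item $S_W$ has dimension $(h+1)^n$.
\item Its Hilbert series is $t^{-n-m\binom n2}(1+t+\cdots+t^h)^n$.
\item The natural map $A_W\to S_W$ is injective.
\item The $W$--module $S_W\otimes\wedge^n\h^*$ has character
$$\chi(w)=\prod_C(1+\zeta_C+\cdots+\zeta_C^h).$$
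If $p=1$ or $n=1$, then $\chi(w)=(h+1)^{\dim\ker(1-w)}$ for every $w\in W$.
\end{enumerate}
\end{thrm}

Parts (1)--(3) are exactly as in \cite{Va}, and so is (4) if $p=1$ or $n=1$.
In the remaining cases the version of (4) stated there is false; see Section
\ref{caveat}.

\subsection{}
The earlier proofs rest on the representation theory of the rational Cherednik
algebra of $W$. Vale uses category $\mathcal O$, the Knizhnik--Zamolodchikov
functor, the classification of simple modules for a cyclotomic Hecke algebra
and a shift isomorphism. Griffeth \cite{Gr1}, who also treats $m=p>1$, replaces
these by an analysis of the polynomial representation through intertwining
operators, followed by a multiplicity computation with a Koszul resolution.
Gordon and Griffeth \cite{GG} treat general complex reflection groups using
the uniqueness of highest weight covers.

The work closest to ours is that of Cartaya and Griffeth \cite{CG} on
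quaternionic reflection groups. They construct quotients of dimension
$(g+1)^n$, where $gn/2$ is the number of reflections; for the groups of
Theorem \ref{main}, $g=h+d-2$. They take the $n$th tensor power of a simple
module over a symplectic reflection algebra of rank one, and obtain that
module from the classification of Crawley-Boevey and Holland \cite{CBH}.

\subsection{}
Section \ref{group} fixes notation and states a classical property of $A_W$.
In Section \ref{module} we define $2n$ operators on
$L=\C[\h]/\langle x_1^{h+1},\dots,x_n^{h+1}\rangle$ and prove three lemmas by
inspecting monomials. Theorem \ref{main} is deduced in Section \ref{quotient}.
The last two sections are not needed for the proof. Section \ref{false} shows
that the correction to (4) is necessary, and Section \ref{appendix} extends
the argument to $m=p$ and to the dimension $(g+1)^n$.

\subsection{}
Our space $L$ is a tensor power of the kind used in
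\cite[Lemmas 2.1--2.3]{CG}, and we claim no novelty for that device. What we
add is that a factor of the right size for Vale's theorem can be written down
in one line, after which every part of the theorem can be checked directly. No
algebra has to be defined, so we need neither a PBW theorem nor a
classification of modules. A single identity, (\ref{top}) below, gives both
the dimension and part (3), and the character is the trace of a monomial
matrix. Apart from Maschke's theorem, the only result we quote is Theorem
\ref{socle}, and it is used only for (3).

\subsection{}\label{caveat}
In the 2005 preprint \cite{Va}, the formula $\chi(w)=(h+1)^{\dim\ker(1-w)}$ is
asserted for all $p\neq m$. By Proposition \ref{notchar}, this function is not
the character of any $W$--module if $p>1$ and $n>1$. The slip is in
\cite[Section 8.2]{Va}, where the representation $U$ afforded by
$x_1^{h+1},\dots,x_n^{h+1}$ is identified with $\h^*$. The module constructed
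there is isomorphic to our $L$ as a graded $W$--module
\cite[Section 8.4]{Va}, so (4) gives the true character of Vale's ring as
well. In Griffeth's formula \cite[Lemma 3.1]{Gr1} the two representations are
kept distinct.

\subsection{Acknowledgements}
Filtering a module from a single copy of the determinant is Gordon's idea
\cite{Go}, as is the use of the socle of $A_W$ for part (3). The operators
$Y_i$ below are Dunkl operators for $G(m,1,n)$ \cite{DO} with the parameter of
the transpositions equal to zero, a value excluded by the genericity
assumption in \cite{Va}. Tensor powers at that value were studied by Etingof
and Montarani \cite{EM}. The graded $W$--module $L$ appears in \cite{CE}, and
the vector $v$ in \cite{Va}. For the symmetric group, Feigin and Loktev
\cite{FL} gave an elementary lower bound in a similar spirit.

\section{The group $G(m,p,n)$ and its coinvariants}\label{group}

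\subsection{}
Let $m,p,n$ be positive integers with $p\mid m$, and put $d=m/p$ and
$\e=e^{2\pi\sqrt{-1}/m}$. Let $y_1,\dots,y_n$ be the standard basis of
$\h=\C^n$ and $x_1,\dots,x_n$ the dual basis, so that $\C[\h\oplus\h^*]$ is
the polynomial ring in the $x_i$ and $y_i$. Write $s_i$ for the diagonal
matrix with $\e$ in position $i$ and $1$ elsewhere. Thus $s_iy_i=\e y_i$ and
$s_ix_i=\e^{-1}x_i$.

The $s_i$ and the permutation matrices generate $G=G(m,1,n)$. Its subgroup
$W=G(m,p,n)$ consists of the matrices whose nonzero entries multiply to a
$d$th root of unity. In particular, $W$ contains $S_n$ and all the elements
$s_i^p$ and $s_is_j^{-1}$.

\subsection{}\label{socle}
The basic invariants of $W$ have degrees $m,2m,\dots,(n-1)m,nd$ \cite{ST}.
Subtracting $1$ from each and adding up gives
$$N=m\binom n2+n(d-1).$$
Poincar\'e duality for coinvariant rings (see \cite{Ka}) therefore takes the
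following form.

\begin{thrm}
The degree $N$ component of $A_W$ is one-dimensional, and every nonzero ideal
of $A_W$ contains it.
\end{thrm}

\begin{assumption}
Until Section \ref{appendix}, we suppose that $d>1$ and put $h=m(n-1)+d$.
\end{assumption}

Since $d$ divides both $m$ and $h$, it follows that $m\nmid h+1$.

\section{The truncated polynomial ring}\label{module}

\subsection{Raising and lowering operators}\label{operators}
The group $G$ acts on
$$L=\C[x_1,\dots,x_n]/\langle x_1^{h+1},\dots,x_n^{h+1}\rangle,$$
which has as a basis the monomials $x^\alpha$ with $0\le\alpha_i\le h$. For an
integer $j$, set
$$c(j)=\begin{cases}j-(h+1)&\text{if }j\equiv h+1\pmod m,\\
j&\text{otherwise.}\end{cases}$$
Because $m\nmid h+1$, we have
\begin{equation}\label{c}
c(0)=c(h+1)=0,\qquad c(j)\ne0\ \text{ for }1\le j\le h,\qquad c(j+m)=c(j)+m.
\end{equation}
Define linear operators on $L$ by their values on the basis:
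$$X_i\,x^\alpha=x_ix^\alpha,\qquad Y_i\,x^\alpha=c(\alpha_i)\,x^\alpha/x_i,$$
where the last expression means $0$ if $\alpha_i=0$.

\begin{lem}
The linear map $\h^*\oplus\h\to\End(L)$ given by $x_i\mapsto X_i$,
$y_i\mapsto Y_i$ is $G$--equivariant. Operators with different indices
commute, and $[Y_i,X_i]$ acts on $L$ as a polynomial in $s_i$.
\end{lem}

\begin{proof}
Conjugation by a permutation permutes the indices of the operators.
Conjugation by $s_i$ multiplies $X_i$ by $\e^{-1}$ and $Y_i$ by $\e$, and
fixes the others. This proves equivariance. Operators with different indices
involve different variables, so they commute. Finally,
$$Y_iX_i\,x^\alpha=c(\alpha_i+1)\,x^\alpha,\qquad
X_iY_i\,x^\alpha=c(\alpha_i)\,x^\alpha.$$
These hold also for $\alpha_i=h$ and $\alpha_i=0$, since $c(h+1)=c(0)=0$. By
(\ref{c}), the difference $c(\alpha_i+1)-c(\alpha_i)$ depends only on
$\alpha_i$ modulo $m$, that is, only on the eigenvalue $\e^{-\alpha_i}$ of
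$s_i$ on $x^\alpha$. The last claim follows by interpolation.
\end{proof}

\subsection{A generating vector}\label{generate}
Put $\delta_i=1+m(i-1)$, so that $\delta_i\le h$ for $1\le i\le n$, and let
$$v=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(x^\delta)\in L.$$
Permutations act on $v$ by their sign, and $s_iv=\e^{-1}v$. Hence
$\C v\cong\wedge^n\h^*$ as a $G$--module.

Put $\beta_i=h-\delta_i=m(n-i)+d-1$, and note that $\sum_i\beta_i=N$. Every
rearrangement of $\delta$ other than $\delta$ itself exceeds $\delta$ in some
coordinate, so the corresponding term of $v$ is killed by $x^\beta$. Therefore
\begin{equation}\label{top}
X_1^{\beta_1}\cdots X_n^{\beta_n}\,v=(x_1\cdots x_n)^h.
\end{equation}

\begin{lem}
$L$ is spanned by the images of $v$ under words in the $X_i$ and $Y_i$.
\end{lem}

\begin{proof}
By (\ref{c}), applying $Y_1^{h-\alpha_1}\cdots Y_n^{h-\alpha_n}$ to
(\ref{top}) gives a nonzero multiple of $x^\alpha$.
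\end{proof}

\subsection{Multiplicity one}\label{unique}
The value of $h$ leaves no room for a second vector like $v$.

\begin{lem}
$\C v$ is the only $W$--submodule of $L$ isomorphic to $\wedge^n\h^*$.
\end{lem}

\begin{proof}
Let $f$ span such a submodule, and let $x^\alpha$ occur in $f$. The action of
$s_i^p$ gives $\alpha_i\equiv1\pmod d$, and the action of $s_is_j^{-1}$ gives
$\alpha_i\equiv\alpha_j\pmod m$. The $\alpha_i$ are distinct because $f$ is
alternating. So the smallest of them is at most $h-m(n-1)=d$, and as $d>1$ it
must be $1$. The $\alpha_i$ are then $n$ distinct nonnegative integers,
congruent to $1$ modulo $m$ and at most $h<1+mn$. Hence $\alpha$ is a
rearrangement of $\delta$. Being alternating, $f$ is a multiple of $v$.
\end{proof}

\section{The quotient ring $S_W$}\label{quotient}

\subsection{}\label{ring}
Shift the usual grading of $L$ so that $v$ has degree $0$. Thus $x^\alpha$ has
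degree $\sum_i\alpha_i-n-m\binom n2$, and the operators $X_i$ and $Y_i$ have
degrees $1$ and $-1$.

\begin{thrm}
There is a graded $W$--stable quotient ring $S_W$ of $D_W$ such that
$S_W\otimes\wedge^n\h^*\cong L$ as graded $W$--modules.
\end{thrm}

\begin{proof}
Let $F_r\subset L$ be the span of the images of $v$ under words of length at
most $r$ in the $X_i$ and $Y_i$. In particular $F_{-1}=0$ and $F_0=\C v$. Each
$F_r$ is a graded subspace, and it is $G$--stable by Lemma \ref{operators}. By
Lemma \ref{generate}, $F_r=L$ for large $r$. So by Maschke's theorem
$$\gr L=\bigoplus_{r\ge0}F_r/F_{r-1},$$
with the grading inherited from $L$, is isomorphic to $L$ as a graded
$W$--module.

The $X_i$ and $Y_i$ induce operators on $\gr L$ which send $F_r/F_{r-1}$ to
$F_{r+1}/F_r$. By Lemma \ref{operators}, the commutator of any two of the
original operators preserves the $G$--stable space $F_r$, and so induces the
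zero map $F_r/F_{r-1}\to F_{r+2}/F_{r+1}$. The induced operators therefore
commute, and make $\gr L$ a $\C[\h\oplus\h^*]$--module. By the definition of
the $F_r$, the module homomorphism
$$\pi:\C[\h\oplus\h^*]\to\gr L,\qquad f\mapsto f\cdot v,$$
is surjective. It preserves degrees, and $w\pi(f)=\det(w)^{-1}\pi(wf)$ for
$w\in W$. Hence $\ker\pi$ is a graded $W$--stable ideal, and the ring
$S_W=\C[\h\oplus\h^*]/\ker\pi$ satisfies
$S_W\otimes\wedge^n\h^*\cong\gr L\cong L$.

Finally, let $f$ be a $W$--invariant which is homogeneous of total degree
$r>0$ in the $2n$ variables. Then $\pi(f)$ lies in $F_r/F_{r-1}$ and
transforms under $W$ as $v$ does. But $F_r/F_{r-1}$ is a subquotient of
$L/\C v$, which contains no copy of $\wedge^n\h^*$ by Lemma \ref{unique} and
Maschke's theorem. So $\pi(f)=0$, and $S_W$ is a quotient of $D_W$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1), (2) and (4)}\label{character}
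Let $wx_i=\zeta_ix_{\sigma(i)}$. Then $w$ permutes the monomial basis of $L$
up to scalars, and $x^\alpha$ contributes to the trace exactly when $\alpha$
is constant on each cycle of $\sigma$. So the graded trace of $w$ on
$L\cong S_W\otimes\wedge^n\h^*$ is
$$t^{-n-m\binom n2}\prod_C\sum_{j=0}^h\bigl(\zeta_Ct^{|C|}\bigr)^j
=t^{-n-m\binom n2}\,\frac{\det|_U(1-t^{h+1}w)}{\det|_{\h^*}(1-tw)},$$
where $U\subset\C[\h]$ is the span of the $x_i^{h+1}$. Setting $w=1$ gives (1)
and (2), and setting $t=1$ on the left gives the product formula in (4).

If $p=1$ or $n=1$, then $\zeta_C^d=1$, and hence $\zeta_C^h=1$, for every $C$.
The factor $1+\zeta_C+\cdots+\zeta_C^h$ is then $h+1$ if $\zeta_C=1$, and $1$
otherwise. The number of cycles with $\zeta_C=1$ is $\dim\ker(1-w)$, which
gives the rest of (4). \qed

\subsection{Proof of Theorem \ref{main} (3)}
By (\ref{top}), $\pi(x^\beta)$ is the class of $(x_1\cdots x_n)^h$ in
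$F_N/F_{N-1}$. This monomial has degree $N$ in the shifted grading, whereas
$F_{N-1}$ lies in degrees at most $N-1$. So $\pi(x^\beta)\ne0$, and the kernel
of $A_W\to S_W$ does not contain the degree $N$ component of $A_W$. By Theorem
\ref{socle}, the kernel is zero. \qed

\section{The character formula for $p>1$}\label{false}

\subsection{}\label{notchar}
Put $\varphi(w)=(h+1)^{\dim\ker(1-w)}$. The group $G(4,2,2)$ has $h=6$, and
consists of the identity, six reflections and nine other elements. The average
of $\varphi$ over it is $(49+6\cdot7+9)/16=25/4$, so $\varphi$ is not a
character. Ito and Okada \cite{IO} have determined in general when such
functions are characters. The case that concerns us can be settled directly.

\begin{prop}
If $1<p<m$ and $n>1$, then $\varphi$ is not a character of $W$.
\end{prop}

\begin{proof}
For $w\in G$ put $z=\zeta_1\cdots\zeta_n=\prod_C\zeta_C$. Let $b$ be an
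integer with $m\nmid b$. For fixed $\sigma$, the $\zeta_C$ are independently
and uniformly distributed over the $m$th roots of unity. So the average of
$z^b\varphi(w)$ over the $\zeta_i$ is a product with one factor
$$\frac1m\Bigl(h+1+\sum_{\zeta^m=1,\ \zeta\ne1}\zeta^b\Bigr)=\frac hm$$
for each cycle of $\sigma$. Since
$\sum_\sigma\sgn(\sigma)q^{\#\mathrm{cycles}(\sigma)}=q(q-1)\cdots(q-n+1)$,
the average of $\sgn(\sigma)z^b\varphi(w)$ over $G$ is $\binom{h/m}{n}$.

The subgroup $W$ has index $p$ in $G$ and indicator function
$\frac1p\sum_{j=0}^{p-1}z^{jd}$. Also $\det(w)^{-1}=\sgn(\sigma)z$, and
$m\nmid1+jd$ because $d>1$. As $h/m=n-1+1/p$, we obtain
$$\frac1{|W|}\sum_{w\in W}\det(w)^{-1}\varphi(w)
=p\binom{n-1+1/p}{n}=\prod_{j=1}^{n-1}\frac{j+1/p}{j+1}.$$
This number lies strictly between $0$ and $1$, so it is not a multiplicity.
\end{proof}

\section{Appendix: the case $m=p$ and larger quotients}\label{appendix}

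Now allow $d=1$. Choose an integer $a$ with $0\le a<d$ and $m\nmid d+a$, and
redefine
$$h=m(n-1)+d+a-1,\qquad\delta_i=a+m(i-1).$$
Theorem \ref{main} is the case $a=1$. Define $L$, $X_i$, $Y_i$ and $v$ by the
same formulas as before, and let $\theta$ be the $G$--module $\C v$.

Lemma \ref{operators} still holds, since it needs only $m\nmid h+1$. The
exponents $\beta_i=h-\delta_i$ do not depend on $a$, so (\ref{top}) and Lemma
\ref{generate} are unaffected. Lemma \ref{unique} holds with $\theta$ in place
of $\wedge^n\h^*$. Indeed, the smallest $\alpha_i$ is now congruent to $a$
modulo $d$ and at most $d+a-1$, so it equals $a$, and then $h<a+mn$ forces
$\alpha$ to be a rearrangement of $\delta$. The arguments of Section
\ref{quotient} therefore give a graded $W$--stable quotient ring of $D_W$ in
which $A_W$ embeds. Its Hilbert series is
$$t^{-na-m\binom n2}(1+t+\cdots+t^h)^n,$$
and its twist by $\theta$ has character $\prod_C(1+\zeta_C+\cdots+\zeta_C^h)$.

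If $m=p>1$, take $a=0$. Then $h=m(n-1)$ and $\theta\cong\wedge^n\h^*$ as a
$W$--module. Since $m\mid h$, the character is $(h+1)^{\dim\ker(1-w)}$. This
recovers the result of \cite{Gr1} for $G(m,m,n)$. Together with the case
$G(2,1,n)$ of Theorem \ref{main}, it proves Theorem \ref{gordon} in types
$B_n$, $D_n$ and $I_2(m)$.

For any $m>1$ we may also take $a=d-1$, because $m\mid 2d-1$ would force
$d=m=1$. The quotient then has dimension $(2N/n+1)^n$, which is the bound of
\cite{Gr2} for $G(m,p,n)$.

\end{document}
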